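# Exact degree growth for the discrete KdV and Liouville equations with initial values in the future light-cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hietarinta, Mase and Willox observed that the degree growth of a lattice equation can change drastically when initial values lie in the future light-cone. We determine this growth exactly for their two examples, Hirota's discrete KdV equation and the discrete Liouville equation. For a general class of initial value problems, with no condition on the future light-cone, we factorize every iterate into irreducible polynomials and obtain its degree from a linear recursion. In a sector, the discrete KdV equation has zero algebraic entropy if and only if the steps of the boundary have density zero. A continuum of growth rates between $n$ and $2^n$ occurs. The Liouville equation has positive entropy if and only if the sector is eventually a strip. In a wedge of step $k$ its degrees satisfy $\log d_{n,n}\sim(\log n)^2/(2\log k)$. This proves that their growth is intermediate, and shows that the law $\exp(3n^{1/4})$ fitted for $k=3$ is not the asymptotic one.

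## 1. Introduction

For a rational mapping, the growth of the degrees of the iterates is an intrinsic property, and the vanishing of the algebraic entropy is a standard integrability criterion [1]. The possible growth rates are restricted: according to a recent result of Hu [2], they cannot be both subexponential and superpolynomial.

For a lattice equation, the degrees also depend on where the initial values are placed. Hietarinta, Mase and Willox [3] showed this by computing degrees for several unusual boundaries. Their most striking examples have initial values in the future light-cone of computed points. The growth laws for these examples were inferred from finite tables. In this letter we derive the exact degrees for all such boundaries at once.

### 1.1 The lattice setting

We consider Hirota's discrete KdV equation and the discrete Liouville equation,

$$x_{n,m}=x_{n-1,m-1}+\frac1{x_{n,m-1}}-\frac1{x_{n-1,m}},\tag{K}$$

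$$x_{n,m}\,x_{n-1,m-1}=1+x_{n-1,m}\,x_{n,m-1}.\tag{L}$$

Write $e_1=(1,0)$, $e_2=(0,1)$, $e=(1,1)$, and order $\mathbb Z^2$ componentwise. An initial value problem is specified by the set $S$ of sites at which the equation is used to compute $x$. Every site $p\notin S$ carries an independent indeterminate $x_p=f_p$, its initial value. We call $S$ a *domain* if:

- **(D1)** for each $q$, only finitely many $p\in S$ satisfy $p\le q$;
- **(D2)** if $p+e_1\in S$ and $p+e_2\in S$, then $p+e\in S$.

The first condition makes each iterate computable in finitely many steps. The second says that we do not prescribe a value that two computed neighbours have already determined. Corners, staircases, receding boundaries, forward-leaning boundaries and wedges all give domains.

A site $p$ is *closed* if both $p+e_1$ and $p+e_2$ belong to $S$, and *open* otherwise. Initial values occur in the future light-cone of a computed site exactly when $S$ contains an open site.

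### 1.2 Algebraic entropy

Let $A$ be a set of initial sites. The degree $d^A_q$ is the larger of the degrees of the numerator and denominator of $x_q$, in lowest terms, in the variables $f_p$ with $p\in A$. When $A$ contains all initial sites we get the *total degree* $d_q$. The entropy along the diagonal is $E=\lim n^{-1}\log d_{n,n}$. We write $a_n\asymp b_n$ if the ratio stays between two positive constants.

For corner initial values, the growth is quadratic for (K) and linear for (L) [4]. Irreducibility and coprimeness for (K) were established in [5, 6] and extended to other domains in [7, 8]. Mase [9] extended Halburd's method [10] to obtain rigorous degrees for a wide class of quad equations. All these results concern domains with no initial values in the future light-cone.

Our method belongs to the same circle of ideas. Counting degrees through singularity patterns is due to Halburd. Using the unlimited supply of independent initial values to control those patterns is the strategy of [9]. The confined pattern of (K) goes back to [11], and its diagonal lines of poles were studied in [12]. What we add is the complete list of patterns in the presence of open sites, and the growth laws that follow from it.

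## 2. Factorization for an arbitrary initial value problem

### 2.1 The singularity patterns

To each site $p$ we attach a function $u_p:\mathbb Z^2\to\{0,\pm1\}$. The value $+1$ stands for a zero and $-1$ for a pole. We always have $u_p(p)=1$. The other non-zero values are as follows.

**Equation (K).**

- If $p$ is closed, there are poles at $p+e_1$ and $p+e_2$, and a zero at $p+e$.
- If exactly one of $p+e_1$, $p+e_2$ belongs to $S$, call it $p^*$. There are poles at $p^*,p^*+e,p^*+2e,\dots$, for as long as this line stays in $S$.
- If neither belongs to $S$, there is nothing else.

**Equation (L).** If $p$ is a closed site of $S$, there is nothing else. Otherwise the pattern is a *chain of rectangles*, defined as follows.

Let $z=(\alpha,\beta)$ with $z+e\in S$. Let $(\alpha',\beta+1)$ be the first site outside $S$ to the right of $z+e$, and $(\alpha+1,\beta')$ the first one above $z+e$. Either $\alpha'$ or $\beta'$ may be infinite. Put

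$$R(z)=\{(n,m):\alpha<n<\alpha',\ \beta<m<\beta'\},\qquad T(z)=(\alpha',\beta').$$

By (D2), $R(z)\subset S$. Start from $z_0=p$. If $z_i+e\in S$, place poles on $R(z_i)$. If also $T(z_i)\in S$, place a zero at $z_{i+1}=T(z_i)$ and continue. Otherwise stop.

```
m=6        •  ○  ○  ○  ○  ○  ∞  ∞
m=5        •  ○  ○  ○  ○  0  ○  ○
m=4     •  ∞  ∞  ∞  ∞  ∞  ○  ○  •
m=3     •  ∞  ∞  ∞  ∞  ∞  •  •
m=2  •  0  ○  ○  ○  •  •
m=1  •  ○  ○  •  •
m=0  •  •  •
```

*Figure 1. The chain starting at $p=(1,2)$ for (L) in the wedge $n\le2m$, $m\le2n$. Bullets are initial values and circles are regular computed values.*

**Theorem 1.** *Consider (K) or (L) on any domain. There are pairwise non-proportional irreducible polynomials $F_p$ over $\mathbb C$ in the initial values, with $F_p=f_p$ for $p\notin S$, such that*

$$x_q=\prod_{p\le q}F_p^{\,u_p(q)}\qquad\text{for every }q.$$

The product is finite by (D1). To turn it into a formula for degrees, let $N_p$ be the degree of $F_p$ in the variables of $A$. Let $\delta_q$ be the degree of the numerator of $x_q$ minus that of its denominator, in the same variables.

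**Corollary 2.** *For every domain and every $A$,*

$$\sum_p u_p(q)N_p=\delta_q,\qquad d^A_q=\max(\delta_q,0)+\sum_{p:\,u_p(q)=-1}N_p.\tag{1}$$

*At initial sites, $\delta_q=1$ for $q\in A$ and $\delta_q=0$ otherwise. For $q\in S$,*

$$\delta_q=\delta_{q-e}\ \text{ for (K)},\qquad \delta_q=\max(0,\delta_{q-e_1}+\delta_{q-e_2})-\delta_{q-e}\ \text{ for (L)}.\tag{2}$$

*In particular $\delta\equiv1$ for the total degree.*

Since $u_q(q)=1$, these relations determine all degrees recursively. For (K) in a corner, for instance, they give the total degrees $3,5,13,19$ at $(1,1),(2,1),(2,2),(3,2)$, in agreement with [3].

### 2.2 Where a factor first appears

We begin with two elementary facts.

For $q\in S$, move left from $q$ until the first initial site, and call its value $f_{[q]}$. Each horizontal step of either equation is an invertible Möbius transformation whose coefficients depend only on lower rows. Hence $x_q$ is a non-constant Möbius function of $f_{[q]}$, and involves no other initial value from its own row. For (L) this function is affine. In particular, all iterates are well defined and non-zero.

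Next we prove (2). For (L), the iterates are subtraction-free expressions, so leading terms cannot cancel. For (K) and the total degree, $\delta\equiv1$ by induction, because the two reciprocal terms have $\delta=-1$.

For (K) and general $A$, we prove (2) inductively together with the following claim. If $\delta_q=0$, then the ratio $\bar x_q$ of the leading forms of $x_q$ has total degree difference $1$ in the remaining variables. The case $\delta_{q-e}=1$ is immediate. If $\delta_{q-e}=0$, the degree-zero part of the right-hand side of (K) is $\bar x_{q-e}$ plus at most two terms of total degree difference $-1$. It is therefore non-zero, with total degree difference $1$. This proves (2), and Corollary 2 now follows from Theorem 1.

To prove Theorem 1, fix an irreducible polynomial $P$, and let $v$ be the order of vanishing along $P$. Call $q$ *regular* if $v(x_q)=0$. Let $\kappa$ be the residue field. For $g\ne0$, let $\operatorname{lc}(g)\in\kappa$ be the residue of $gP^{-v(g)}$.

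Call row $m$ *fresh* if $P$ involves only initial values from lower rows. For such a row, let $\kappa_m\subset\kappa$ be the field generated by the residues of the initial values in lower rows. If $g$ depends only on those values, then $\operatorname{lc}(g)\in\kappa_m$. A site $q$ in a fresh row $m$ is *row-free* if $\operatorname{lc}(x_q)\notin\kappa_m$. Every initial site in a fresh row is regular and row-free.

**Lemma 3.** *Let $q\in S$ lie in a fresh row, and let $q-e_1$ be row-free.*

*(a) For (K), put $B_q=x_{q-e}+1/x_{q-e_2}$. If $q-e_1$ is regular and $v(B_q)\ge0$, then $q$ is regular and row-free.*

*(b) For (L), put $\sigma_q=v(x_{q-e_1})+v(x_{q-e_2})$. If $\sigma_q\le0$, then $v(x_q)+v(x_{q-e})=\sigma_q$ and $q$ is row-free.*

*Proof.* In (a), the residue of $x_q$ is an element of $\kappa_m$ minus $1/\operatorname{lc}(x_{q-e_1})$. In (b), the coefficient of order $\sigma_q$ on the right of (L) is $c\operatorname{lc}(x_{q-e_1})$ or $1+c\operatorname{lc}(x_{q-e_1})$, with $c\in\kappa_m\setminus\{0\}$. In all cases the result lies outside $\kappa_m$, and in particular is non-zero. ∎

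The same definitions and lemma apply to columns, with $B'_q=x_{q-e}-1/x_{q-e_1}$ in place of $B_q$.

Suppose that some site is not regular. If $P$ is an initial variable, let $p$ be its site. Otherwise all non-regular sites lie in $S$, and by (D1) we can choose a minimal one, $p$. We call $p$ the *first site* of $P$.

If $p\in S$, its three predecessors are regular, so $P$ divides the numerator of $x_p$. Moreover, $P$ must involve $f_{[p]}$. Otherwise the row of $p$ would be fresh, and Lemma 3, applied along that row, would make $p$ regular. The numerator of $x_p$ has degree at most one in $f_{[p]}$. Therefore *$v(x_p)=1$, and $P$ is determined by $p$ up to a constant*. This also holds trivially when $p\notin S$.

We now show that $v(x_q)=u_p(q)$ for all $q$. Translate so that $p=(0,0)$, and write $u=u_p$. All rows $m\ge1$ and all columns $n\ge1$ are fresh. The claim holds at initial sites and at sites $q\le p$. For the other sites we use induction on the componentwise order.

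### 2.3 The patterns of the discrete KdV equation

The sites $q\not\le p$ fall into the two sets

$$U=\{m\ge1,\ n\le m\},\qquad V=\{n\ge1,\ m<n\}.$$

We include in the induction that regular sites of $U$ are row-free and regular sites of $V$ are column-free. Note that $U-e_1\subset U$ and $V-e_2\subset V$.

Suppose $p$ is closed. Put $\varepsilon=x_{0,0}$, and write $O(\varepsilon^j)$ for a term with $v\ge j$. Then

$$x_{0,1}=\varepsilon^{-1}+O(1),\qquad x_{1,0}=-\varepsilon^{-1}+O(1),\qquad x_{1,1}=-\varepsilon+O(\varepsilon^2).$$

It follows that $B_{(1,2)}=x_{0,1}+1/x_{1,1}$ and $B'_{(2,1)}=x_{1,0}-1/x_{1,1}$ are $O(1)$. At all remaining computed sites of $U$ and $V$, no term of $B_q$ or $B'_q$, respectively, has a pole. Lemma 3(a) thus applies at every computed site other than $(0,1),(1,0),(1,1)$, along rows in $U$ and along columns in $V$.

Suppose $p$ is open. Equation (K) is invariant under $x_{n,m}\mapsto\sqrt{-1}\,x_{m,n}$, so we may assume $(0,1)\notin S$. Then Lemma 3(a) applies at every computed site of $U$.

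For $q\in V\cap S$, the site $q-e_2$ has $n-m\ge2$, so it is regular and column-free. If $q=(1,0)$ or $q-e$ is a pole, then $v(B'_q)=-1$ and $q$ is a simple pole. Otherwise $v(B'_q)\ge0$, and Lemma 3(a) applies. This is the claimed pattern.

### 2.4 The patterns of the Liouville equation

Suppose first that $p\in S$ is closed. Then $(0,1)$ and $(1,0)$ are regular, and $\operatorname{lc}(x_{0,1})=1/\operatorname{lc}(x_{-1,0})\in\kappa_1$.

Subtracting (L) at $(0,m)$ from (L) at $(1,m)$, for $m=0,1$, shows that $(x_{1,m}+x_{-1,m})/x_{0,m}$ takes the same value for $m=-1,0,1$. Hence

$$x_{1,1}=\frac{x_{1,-1}+x_{-1,-1}}{x_{0,-1}}\,x_{0,1}-x_{-1,1}.$$

The first term has $v\ge0$ and residue in $\kappa_1$. The site $(-1,1)$ is regular and row-free by Lemma 3(b). So $(1,1)$ is regular and row-free, and by symmetry column-free. Lemma 3(b), applied along rows and columns, now shows that all other sites are regular.

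In the remaining case, $u$ is a chain with zeros $z_i=(\alpha_i,\beta_i)$. We first check that

$$u(q)+u(q-e)=\min\bigl(0,\,u(q-e_1)+u(q-e_2)\bigr)\qquad(q\in S,\ q\ne p).\tag{3}$$

The elementary square with top right corner $q$ meets at most one rectangle $R(z_i)$. Also, no zero shares a row or a column with a rectangle. The possibilities are these.

- The square has four or two sites in $R(z_i)$. Both sides of (3) equal $-2$ or $-1$, respectively.
- Its only site in $R(z_i)$ is $q$ or $q-e$. Then $q-e=z_i$ or $q=z_{i+1}$, respectively, and both sides vanish.
- Its only site in $R(z_i)$ is $q-e_1$ or $q-e_2$. Then $q$ is one of the two sites outside $S$ used to define $T(z_i)$, which is excluded.
- It meets no rectangle. Then neither $q$ nor $q-e$ is a zero, and both sides vanish.

Now let $q=(n,m)\in S$ with $q\not\le p$. If $\sigma_q\ne0$, then (L), (3) and the induction hypothesis give $v(x_q)=u(q)$. If $\sigma_q=0$, we must show that $v(1+x_{q-e_1}x_{q-e_2})=0$.

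In the pattern, $\sigma$ is positive only at the sites $z_i+e_1$ and $z_i+e_2$. So Lemma 3(b), applied along the row of $q$, gives the result unless $m\le0$ or $q$ lies to the right of such a site in its row. Applied along the column, it gives the result unless $n\le0$ or $q$ lies above such a site in its column. Since $\alpha_{i+1}\ge\alpha_i+2$ and $\beta_{i+1}\ge\beta_i+2$, both arguments can fail only when $q=z+e$ for a zero $z=z_i$.

In that case, if $z+e_1$ or $z+e_2$ is an initial site, it is column-free or row-free, respectively, and the lemma applies again. If both are computed, then

$$\operatorname{lc}(x_{z+e_1})=1/\operatorname{lc}(x_{z-e_2}),\qquad \operatorname{lc}(x_{z+e_2})=1/\operatorname{lc}(x_{z-e_1}).$$

So it suffices to show that $G=1+x_{z-e_1}x_{z-e_2}$ has $v(G)=0$. If $z\ne p$, then $G=x_zx_{z-e}$ has valuation $1-1=0$. If $z=p$, then $p$ is closed, so in the present case it is an initial site and $P=f_p$. Then $G$ is a non-zero function that does not involve $f_p$, and again $v(G)=0$. This completes the induction.

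*End of the proof of Theorem 1.* It remains to show that every $q\in S$ is the first site of some $P$. The numerator of $x_q$ has degree exactly one in $f_{[q]}$. For (L) this holds because $x_q$ is affine in $f_{[q]}$, and for (K) because $\delta_q\ge0$ when $A$ consists of that one initial site.

Let $P$ be the irreducible factor involving $f_{[q]}$, and let $p$ be its first site. The pattern $u_p$ is supported in the future light-cone of $p$, so $p\le q$. Since $P$ involves $f_{[q]}$, the site $p$ lies in the row of $q$. No pattern has a second zero in its first row, so $p=q$.

Different sites have different patterns, and hence non-proportional polynomials. Finally, constant factors can be absorbed successively into the $F_q$. ∎

## 3. Growth results for various initial value problems

### 3.1 Sector initial values

Let $\rho,\tau:\{1,2,\dots\}\to\{1,2,\dots,\infty\}$ be non-decreasing, and strictly increasing as long as they are finite. Assume $\rho(1)\ge2$. The corresponding *sector* is the domain

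$$S=\{(n,m):\ 1\le n\le\rho(m),\ 1\le m\le\tau(n)\}.$$

Each side may thus lean forward by up to $45^\circ$, with steps of arbitrary lengths. The main examples are:

- the corner, $\rho=\tau=\infty$;
- the $45^\circ$ configuration of [3], $\rho=\infty$ and $\tau(n)=n$;
- a *$k$-wedge*, with $k\ge2$, where $\rho(m)=km+a$ and $\tau(n)=kn+b$ for all large $m,n$.

In a sector, $S+e\subset S$ and no initial site is closed. The open computed sites are the *steps*

$$p_j=(j,\tau(j)),\qquad p'_i=(\rho(i),i).$$

They satisfy $p_j+e_1\in S$ and $p'_i+e_2\in S$. We count them by

$$s(n)=\max\bigl(\#\{j:\tau(j)<n\},\ \#\{i:\rho(i)<n\}\bigr).$$

Below, a term indexed by $\rho^{-1}(n)$ or $\tau^{-1}(n)$ is zero when that index is undefined.

### 3.2 Hirota's discrete KdV equation

Let $\hat d$ denote the degree in the single initial value $f_{0,0}$.

**Theorem 4.** *For (K) in any sector,*

$$2^{s(n)}\le\hat d_{n,n}\le d_{n,n}\le 6n^2\,3^{s(n)}.$$

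*Hence $E=0$ if and only if $s(n)=o(n)$, and $d_{n,n}$ is polynomially bounded if and only if $s(n)=O(\log n)$. Moreover:*

*(i) In a $k$-wedge, $\hat d_{n,n}\asymp2^{n/k}$ and $E=(\log2)/k$.*

*(ii) Let $g(1)=1$ and $g(m)\le g(m+1)\le2g(m)$ for all $m$. Then there is a sector with $\rho=\infty$ for which $\hat d_{n,n}\asymp\sum_{m\le n}g(m)$.*

*(iii) In the $45^\circ$ configuration,*

$$d_{n,n}=3(2^n-1),\qquad d_{n,n-1}=9(2^{n-1}-1)-2n\quad(n\ge2),$$

$$\hat d_{n,n}=2^{n-1},\qquad \hat d_{n,m}=3\cdot2^{m-1}-2\quad(n>m).$$

Part (iii) proves the four formulas observed in [3]. Part (ii) realizes, for example, $n^\alpha$ for every real $\alpha\ge1$, $\exp(n^\gamma)$ for $0<\gamma<1$, and $\lambda^n$ for $1<\lambda\le2$.

*Proof.* Take $A=\{(0,0)\}$. Then $\delta$ equals $1$ on the main diagonal of $S$ and $0$ elsewhere in $S$. Let $M_j$ and $M'_i$ be the values of $N$ at $p_j$ and $p'_i$.

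Sum the first relation in (1) over column $j$ of $S$. Closed patterns contribute nothing. The line of poles issuing from a step meets each column exactly once, from its starting column onwards. Hence

$$M_j=1+\sum_{l<j}M_l+\sum_{\rho(i)<j}M'_i.\tag{4}$$

Rows give the same relation with $M,\rho$ and $M',\tau$ interchanged. Taking differences, we get $M_1=M'_1=1$ and

$$M_{j+1}=2M_j+M'_{\rho^{-1}(j)},\qquad M'_{i+1}=2M'_i+M_{\tau^{-1}(i)}.\tag{5}$$

By induction, $2^{j-1}\le M_j,M'_j\le3^{j-1}$.

Now sum (1) over all sites of $S$ in the past light-cone of $q=(n,m)\in S$. A closed pattern contributes only if it starts at $q$. We obtain

$$N_{n,m}=\min(n,m)+\sum_{p_j<q}M_j\min\bigl(n-j-1,\,m-\tau(j)\bigr)+\sum_{p'_i<q}M'_i\min\bigl(n-\rho(i),\,m-i-1\bigr).\tag{6}$$

The degree of $x_q$ is $N_q+N_{q-e}$ if $q-e$ is closed, and $N_q$ otherwise. On the diagonal, with $y_+=\max(y,0)$, formula (6) reads

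$$N_{n,n}=n+\sum_jM_j\bigl(n-\max(\tau(j),j+1)\bigr)_++\sum_iM'_i\bigl(n-\rho(i)\bigr)_+.\tag{7}$$

This increases with $n$, so $N_{n,n}\le\hat d_{n,n}\le2N_{n,n}$.

Put $s=s(n)$, so that $n\ge s+1$. In one of the two sums in (7), the $j$th bracket is at least $s-j$ for every $j\le s$. Therefore

$$N_{n,n}\ge n+\sum_{j\le s}2^{j-1}(s-j)=n+2^s-s-1\ge2^s.$$

Each sum has at most $s$ non-zero terms, so also $N_{n,n}\le n3^s$.

For the total degree, $\delta\equiv1$. In addition, the initial value to the left of each row, and the one below each column, emits a line of poles. The constant $1$ in (4) is then replaced by

$$h_j+\tau(j)+j,\tag{8}$$

where $h_j$ is the number of sites in column $j$ of $S$. Rows are treated in the same way. For steps in the past light-cone of $(n,n)$, the quantity (8) is at most $3n$. The first term of (7) is replaced by a number at most $3n^2$. All coefficients are non-negative, so $d_{n,n}\le6nN_{n,n}$, with $N_{n,n}$ as in (7). This proves the main inequality.

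(i) By (5), the increments of $M_j/2^j$ are non-negative and $O(3^{j/k}2^{-j})$, hence summable. So $M_j\asymp2^j$, and likewise $M'_j\asymp2^j$. Then (7) gives $N_{n,n}\asymp2^{n/k}$.

(ii) Put $c(m)=\lfloor\log_2g(m)\rfloor$ and $\tau(j)=\min\{m:c(m)\ge j\}$. This defines a sector with $\tau(j)\ge j+1$ and $M_j=2^{j-1}$. By (7), $N_{n+1,n+1}-N_{n,n}=2^{c(n)}\asymp g(n)$.

(iii) Here $\hat d_{n,n}=M_n=2^{n-1}$. For $n>m$, formula (6) gives $N_{n,m}=2^m-1$, and hence the stated value of $\hat d_{n,m}$.

For the total degree, (8) equals $3j$. So $d_{n,n}=3n+\sum_{j<n}d_{j,j}$, which gives $d_{n,n}=3(2^n-1)$. For $n\ge2$, the denominator of $x_{n,n}$ is $F_{n,n-1}\,f_{1,0}\prod_{j\le n}f_{j-1,j}$. Its degree is $d_{n,n}-1$, so $\deg F_{n,n-1}=3\cdot2^n-n-5$. Adding $\deg F_{n-1,n-2}$ when $n\ge3$ gives $d_{n,n-1}$. ∎

### 3.3 The discrete Liouville equation

**Theorem 5.** *For (L) in a sector, the total degrees behave as follows.*

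*(i) If $\rho=\infty$, then $d_{n,m}=n+m$ throughout $S$, whatever $\tau$ is.*

*(ii) Suppose that $\rho(m)-m$ and $\tau(n)-n$ are both bounded, so that the sector is eventually a strip. Let $w$ be the sum of their limits. Then $d_{n,n}\asymp\lambda^n$, where $\lambda>1$ is the root of $\lambda^w(\lambda-1)^2=1$.*

*(iii) In every other sector, $E=0$.*

*(iv) In a $k$-wedge,*

$$d_{n,n}\asymp\sum_{j\ge0}\frac{(2n)^j}{j!\,k^{j(j+3)/2}},\qquad\text{and so}\qquad\log d_{n,n}\sim\frac{(\log n)^2}{2\log k}.$$

*Proof.* We first derive a recursion for the degrees at the steps. For $z=(\alpha,\beta)$ with $z+e\in S$,

$$R(z)=(\alpha,\rho(\beta+1)]\times(\beta,\tau(\alpha+1)],\qquad T(z)=\bigl(\rho(\beta+1)+1,\ \tau(\alpha+1)+1\bigr).$$

When $T(z)$ is finite, it lies in $S$. Let the *weight* $W(z)$ be the sum of $\deg F_p$ over the chains having a zero at $z$. By Theorem 1,

$$d_q=1+\sum_{z:\,q\in R(z)}W(z).\tag{9}$$

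An initial site has weight $1$, and a step $z$ has weight $d_z$. A closed site has the total weight of its preimages under $T$.

Let $D_n$ and $D'_m$ be the degrees of the denominators at $p_n$ and $p'_m$. Since $\tau$ is strictly increasing, $p_{n+1}\in R(z)$ exactly when $z$ lies in column $n$. Thus $D_{n+1}$ is the total weight of the sites $z$ in column $n$ with $z+e\in S$. The analogous statement holds for rows. In particular $D_1=\tau(1)$.

For $n\ge1$, the contributions from column $n$ are:

- the step $p_n$, of weight $D_n+1$;
- the $\tau(n+1)-\tau(n)-1$ initial sites above it;
- the step $p'_i$, of weight $D'_i+1$, if $n=\rho(i)$, and one initial site below the column otherwise;
- closed sites, which have non-zero weight only if $n=\rho(i)+1$ for some $i$, in which case they are images under $T$ of sites in row $i-1$.

Therefore

$$D_{n+1}=D_n+\tau(n+1)-\tau(n)+1+D'_{\rho^{-1}(n)}+\theta_n,\qquad0\le\theta_n\le D'_{\rho^{-1}(n-1)}.\tag{10}$$

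Here $\theta_n$ is the total weight of the closed sites in column $n$. It attains its upper bound if no image of $T$ in that column is a step. There is a symmetric relation for $D'$.

Each factor occurs at most once in a denominator, and at most $2n-1$ initial sites have chains that can reach $(n,n)$. Hence

$$d_{n,n}\le2n+\sum_{p_j\le(n,n)}(D_j+1)+\sum_{p'_i\le(n,n)}(D'_i+1).\tag{11}$$

In a strip or a wedge, if $n$ is large and $\rho(i)<n\le\rho(i+1)$, then $(n,n)\in R(p'_i)$. In that case

$$d_{n,n}\ge D'_i.\tag{12}$$

(i) Every chain has only one rectangle, and (10) gives $d_{p_j}=j+\tau(j)$. Let $l$ be the first column of row $m$ in $S$, and put $\tau(0)=0$. Three kinds of site contribute to (9):

- the $n-l+1$ sites $(\alpha,0)$ with $l-1\le\alpha<n$;
- the step $p_{l-1}$ if $l>1$, of weight $l-1+\tau(l-1)$;
- the $m-1-\tau(l-1)$ sites $(l-1,\beta)$ with $\tau(l-1)<\beta<m$.

Their weights add up to $n+m-1$.

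(ii) Eventually $\rho(m)=m+a$ and $\tau(n)=n+b$, with $a+b=w$. In that region $T$ maps steps to steps, and no chain starts at an initial site. So only finitely many chains contain closed sites, and $\theta_n$ is bounded. Thus

$$D_{n+1}=D_n+D'_{n-a}+O(1),\qquad D'_{m+1}=D'_m+D_{m-b}+O(1),$$

with positive error terms. The homogeneous system has a positive solution proportional to $\lambda^n$. Comparing $(D,D')$ with it gives a lower bound. Comparing $(D+K,D'+K)$ with it, for a large constant $K$, gives an upper bound. Hence $D_n\asymp D'_n\asymp\lambda^n$, and (11) and (12) give the claim.

(iii) Suppose $\tau(n)-n$ is unbounded; the other case is symmetric. Define $X_1=X'_1=1$ and

$$X_{j+1}=X_j+1+X'_{\rho^{-1}(j)}+X'_{\rho^{-1}(j-1)},$$

together with the symmetric relation for $X'$. By (10), $D_j\le nX_j$ and $D'_i\le nX'_i$ for steps in the past light-cone of $(n,n)$.

Fix $\mu>1$ and choose $b$ with $\mu^b(\mu-1)^2\ge9$. For large $i$, both $\tau^{-1}(i)$ and $\tau^{-1}(i-1)$ are undefined or at most $i-b$. Take $C$ large and $C'=C(\mu-1)/3$. The bounds $X_j\le C\mu^j$ and $X'_i\le C'\mu^i$ then propagate by induction, because

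$$C\mu^j+3C'\mu^j=C\mu^{j+1},\qquad C'\mu^i+3C\mu^{i-b}\le C'\mu^{i+1}.$$

By (11), $d_{n,n}=O(n\mu^n)$ for every $\mu>1$.

(iv) Far from the origin, the coordinates of an image of $T$ are congruent to $a+1$ and $b+1$ modulo $k$. Such an image is not a step. So for large $n$,

$$D_{n+1}=D_n+k+1+D'_{\rho^{-1}(n)}+D'_{\rho^{-1}(n-1)}.\tag{13}$$

Summing (13) gives

$$D_n=(k+1)n+\sum_{\rho(i)\le n-1}D'_i+\sum_{\rho(i)\le n-2}D'_i+O(1).$$

Put $\tilde D=D+k(k+1)/2$, and define $\tilde D'$ likewise. This shift absorbs the linear term. For some constants $c$ and $C_0$, and all large $n$,

$$D_n\ge2\sum_{i\le n/k-c}D'_i,\qquad \tilde D_n\le C_0+2\sum_{i\le n/k+c}\tilde D'_i.\tag{14}$$

The same inequalities hold with primed and unprimed quantities interchanged.

We compare these sequences with a function of the type that governs Mahler's partition problem [13, 14]:

$$\Phi(x)=\sum_{j\ge0}\frac{(2x)^j}{j!\,k^{j(j+1)/2}},\qquad 2\int_0^x\Phi=\Phi(kx)-1\qquad(x\ge0).$$

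Set $\Phi(x)=1$ for $x<0$. By monotonicity, for fixed $h$,

$$\Phi\bigl(k(I+h)\bigr)-O(1)\le2\sum_{i=1}^I\Phi(i+h)\le\Phi\bigl(k(I+h+1)\bigr)+O(1).$$

Take $I=n/k+O(1)$, and recall that $k\ge2$ and $\Phi(x+1)-\Phi(x)\to\infty$. If $h$ is sufficiently large, the middle term exceeds $\Phi(n+h)$ for all large $n$. If $h$ is sufficiently negative, it is less than $\Phi(n+h)-1$ for all large $n$.

Induction in (14) therefore bounds $D_n$ and $D'_n$, from below and from above, by constant multiples of translates of $\Phi$. The derivative of $\Phi$ is at most $\Phi$, so translates are comparable. Hence

$$D_n\asymp D'_n\asymp\Phi(n).$$

By (12), $d_{n,n}$ is at least a constant times $\Phi(n/k)$.

For the upper bound, note that $T(\alpha,\beta)=(k\beta+O(1),k\alpha+O(1))$. Consider the chain starting at $p_j$ or $p'_j$. Its zero $z_i$ has coordinates $k^ij+O(k^i)$ and $k^{i+1}j+O(k^i)$, in some order. The point $(n,n)$ lies in $R(z_i)$ only if $n$ exceeds both coordinates of $z_i$ and is smaller than both coordinates of $z_{i+1}$. This forces

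$$j=n/k^{i+1}+O(1).$$

It also forces $i=O(\log n)$, because after a bounded number of iterations the coordinates along a chain grow geometrically. So for each $i$ only boundedly many steps contribute, and

$$d_{n,n}\le2n+C\sum_{0\le i\le C\log n}\Phi(n/k^{i+1})=O\bigl(\Phi(n/k)\bigr).$$

The last estimate uses $\Phi(x/k)-1\le(\Phi(x)-1)/k$. The series in the statement is $\Phi(n/k)$.

Finally, $x^jk^{-j^2/2}\le\exp\bigl((\log x)^2/(2\log k)\bigr)$ for every $j$, which gives the upper bound for $\log\Phi(x)$. The single term $j=\lfloor\log_kx\rfloor$ gives a matching lower bound, up to an error $O(\log x\,\log\log x)$. ∎

For $k=3$, the theorem gives

$$d_{n,n}=n^{(1+o(1))\log n/(2\log3)}.$$

This confirms the intermediate growth reported in [3]. However, it is eventually smaller than $\exp(n^\gamma)$ for every $\gamma>0$, so the fit $0.1455\exp(3n^{1/4})$ cannot hold asymptotically.

The narrowest strip, $w=1$, gives a check on part (ii). There (L) becomes the Lyness-type recurrence $y_{j+1}y_{j-1}=1+f_jy_j$ with generic coefficients. The growth rate per iterate, $\sqrt\lambda$, is the real root of $t^3=t+1$, the value familiar from non-autonomous Lyness mappings [15].

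## 4. Summary

We have factorized all iterates of Hirota's discrete KdV equation and of the discrete Liouville equation on every domain satisfying (D1) and (D2). This gives their exact degrees in any set of initial values.

The anomalies found in [3] have a single source: a zero at an open site is no longer confined. For the discrete KdV equation it emits a diagonal line of poles, and each step of the boundary at least doubles the degree found at the next one. For the Liouville equation it emits a rectangle of poles, which produces further singularities only after reaching both sides of the sector. This explains why one sloping side is enough for exponential growth in the first equation, while it has no effect on the total degrees of the second.

The recommendation of [3] was to keep all initial values out of the future light-cone. For sectors we now know exactly how far this can be relaxed. The discrete KdV equation keeps polynomial growth precisely when there are $O(\log n)$ steps, and zero entropy precisely when there are $o(n)$. The Liouville equation keeps zero entropy precisely when the sector is not eventually a strip.

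Our results concern these two equations with independent initial values. Boundary values that satisfy special relations, and equations on other stencils, require a separate analysis.
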